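\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\oQ}{\overline Q}
\newcommand{\ob}{\overline b}
\newcommand{\cW}{\mathcal W}

\title{A short proof of well-posedness for reaction-diffusion equations\\ with spatially distributed hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a reaction-diffusion equation on an interval whose source is governed by a non-ideal relay at every point. Gurevich, Shamin, and Tikhomirov proved that, for transverse initial data, a solution exists, can be continued while it stays transverse, and, if unique, depends continuously on the data. We give a short proof of these three theorems. Transversality is written as one strict inequality, and an elementary descent argument shows that the states of the relays, measured in $L_1$, depend Lipschitz continuously on the input. Solutions are then obtained as in Peano's theorem, without constructing a free boundary and without a fixed-point theorem.
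\end{abstract}

\section{Introduction}

Hysteresis enters a reaction-diffusion equation when a diffusing substance drives immobile two-state switches, one at each point of the domain. The standard example is the model of Hoppensteadt and J\"ager~\cite{HJ}, in which bacteria start and stop growing at two different thresholds and thereby form concentric rings. The scalar prototype is
$$
u_t=u_{xx}+f(u,H_\xi(u)),\qquad x\in(0,1),\ t>0.
$$
Here the state $\xi(x,t)$ is set to $1$ when $u(x,t)\le\alpha$, is set to $2$ when $u(x,t)\ge\beta$, and keeps its previous value in between.

Alt~\cite{Alt} and Visintin~\cite{Vis86} proved existence for multi-valued versions of this relay. For the relay itself, Gurevich, Shamin, and Tikhomirov~\cite{GST} introduced a {\it transversality} condition: roughly, the initial function has nonzero slope wherever a relay is about to switch. Under this condition they proved local existence, continuation, and continuous dependence. Uniqueness was established in~\cite{GT12} under a further assumption on $H_1,H_2$, and systems were treated in~\cite{GT14}. For Curran's extension to higher dimensions, see~\cite[Sec.~2.3]{CGT} and also~\cite{Curran}.

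The existence proofs in~\cite{GST,GT14,CGT} share one scheme. Near each jump of the initial state, one solves $u(a(t),t)=\alpha$ or $\beta$ for a curve $a(t)$. One then identifies the free boundary with the monotone envelope of this curve, estimates both curves, and applies the Schauder theorem. In~\cite{GST} this is carried out for one jump, using an auxiliary semilinear problem and a scale of sets that quantify transversality. In~\cite{GT14} and~\cite[Sec.~2.3]{CGT}, the fixed point is sought in $u$ alone. The simplest complete version that we know is due to Apushkinskaya, Tikhomirov, and Uraltseva~\cite{ATU}. It gives local existence for the source $\pm1$, follows the same scheme, and distinguishes four kinds of jumps.

In this paper, we prove all three theorems of~\cite{GST}, for a general source and any number of jumps, by a different argument. Put $d_1(u)=\beta-u$ and $d_2(u)=u-\alpha$. On a short time interval, a relay stays in its initial state $j$ exactly as long as the minimum of $d_j(u)$ over past times is positive. Transversality says that $d_j(u)+|u_x|>0$ on the closure of the set of relays in state $j$. Hence, from any point where $d_j(u)$ is small, it descends at a definite rate on one side. This property passes to the minimum over past times. It follows that this minimum lies in $[-\ep,\ep]$ only on a set of measure $O(\ep)$, so changing the input by $\ep$ affects only such a set of relays. The argument does not refer to the jumps at all. Their persistence and regularity are read off afterwards.

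The other ingredients are classical. We use Tonelli's delayed approximations and the usual compactness argument for continuous dependence, both familiar from ordinary differential equations~\cite[Chap.~II]{Hartman}. Deriving time regularity by stopping the input is a standard device for hysteresis operators (cf.~\cite{VisBook}). For a single jump, an estimate like~\eqref{eqLip} below was obtained in~\cite{GT12} by means of the curves $a(t)$. No result of the papers on hysteresis cited above is used in the proofs.

Section~\ref{secSetting} contains the definitions and the three theorems. In Sec.~\ref{secAux}, we recall the linear theory and prove the descent lemma and its consequences. The theorems are proved in Sec.~\ref{secProofs}. Section~\ref{secGeneral}, which is not needed for them, extends continuous dependence past a change of topology.

\section{Setting of the problem}\label{secSetting}

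\subsection{Functional spaces}

We fix $q>3$ and $0<\gamma<1-3/q$. Let $Q_T=(0,1)\times(0,T)$, and let $W_q^{2,1}(Q_T)$ consist of the functions with $u,u_x,u_{xx},u_t\in L_q(Q_T)$. The space of initial functions is
$$
\cW=\{\phi\in W_q^{2-2/q}(0,1):\ \phi'(0)=\phi'(1)=0\}.
$$
It is continuously embedded in $C^1=C^1[0,1]$. We write $\|\phi\|_C=\max|\phi|$, $\|\phi\|_{C^1}=\max(|\phi|+|\phi'|)$, and $u(t)=u(\cdot,t)$. Further, $C^{1,0}(\oQ_T)=C([0,T];C^1)$, and $|A|$ is the Lebesgue measure of a set $A$. Finally, set
$$
\langle u\rangle_T=\sup_{t}\|u(t)\|_{C^{1+\gamma}[0,1]}
+\sup_{s\ne t}\left(\frac{\|u(t)-u(s)\|_C}{|t-s|^{(1+\gamma)/2}}+\frac{\|u(t)-u(s)\|_{C^1}}{|t-s|^{\gamma/2}}\right),\qquad s,t\in[0,T].
$$
By the Arzel\`a--Ascoli theorem, a sequence with $\langle u_n\rangle_T$ bounded has a subsequence converging in $C^{1,0}(\oQ_T)$.

\subsection{Hysteresis}

Let $\alpha<\beta$. The {\it relay} with initial state $\zeta_0\in\{1,2\}$ and input $g\in C[0,T]$ has the following state $\zeta(t)$. If $g([0,t])\subset(\alpha,\beta)$, then $\zeta(t)=\zeta_0$. Otherwise, let $s$ be the last moment in $[0,t]$ with $g(s)\notin(\alpha,\beta)$. Then $\zeta(t)=1$ if $g(s)\le\alpha$, and $\zeta(t)=2$ if $g(s)\ge\beta$. Restarting the relay at any moment from its current state does not change its evolution.

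Recall that $d_1(u)=\beta-u$ and $d_2(u)=u-\alpha$. If the oscillation of $g$ is less than $\beta-\alpha$, then $g$ visits at most one of the half-lines $(-\infty,\alpha]$ and $[\beta,\infty)$. In this case, for $\zeta_0=j$,
\begin{equation}\label{eqOneSwitch}
\zeta(t)=j\quad\Longleftrightarrow\quad\min_{s\in[0,t]}d_j(g(s))>0.
\end{equation}

A {\it configuration} is a measurable function $\eta:(0,1)\to\{1,2\}$. For $w\in C(\oQ_T)$, we denote by $\xi[\eta,w](x,t)$ the state at time $t$ of the relay with initial state $\eta(x)$ and input $w(x,\cdot)$. Applying~\eqref{eqOneSwitch} on successive short time intervals, we see that this function is measurable in $(x,t)$, and also in $x$ for each $t$.

\begin{definition}
A function $\phi\in C^1$ is {\it consistent} with $\eta$ if $d_{\eta(x)}(\phi(x))>0$ for all $x\in(0,1)$. It is {\it transverse} with respect to $\eta$ if, in addition, $\eta=1$ near every point of $[0,1]$ where $\phi=\alpha$ and $\phi'=0$, and $\eta=2$ near every point of $[0,1]$ where $\phi=\beta$ and $\phi'=0$.
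\end{definition}

We call $\eta$ a {\it step configuration} with {\it jumps} $0<b_1<\dots<b_M<1$, $M\ge1$, if it takes alternating constant values on the $M+1$ open intervals into which these points divide $(0,1)$. Its values at the jumps are arbitrary. Two step configurations have the {\it same type} if they have equally many jumps and the same value on the first interval.

\begin{definition}
Let $w\in C^{1,0}(\oQ_T)$ and $\xi=\xi[\eta,w]$. The function $w$ is {\it transverse} on $[0,T]$ if $w(t)$ is transverse with respect to $\xi(t)$ for every $t$. It is {\it topology preserving} on $[0,T]$ if every $\xi(t)$ is a step configuration with $M$ jumps $b_1(t)<\dots<b_M(t)$ that are continuous in $t$.
\end{definition}

\begin{remark}\label{rType}
In the latter case, the type of $\xi(t)$ does not depend on $t$. Indeed, near a point $(b_1(t_*),t_*)$ the input avoids one of the two half-lines, so relays can switch there in one direction only. Two fixed relays close to $b_1(t_*)$ and on opposite sides of it have different states for all $t$ near $t_*$. Hence neither of them switches.
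\end{remark}

\subsection{Reaction-diffusion equations with hysteresis}

Let $H_1$ and $H_2$ be defined on $(-\infty,\beta]$ and $[\alpha,\infty)$, respectively, and extended to $\mathbb R$ by their endpoint values. Put $F_j(u)=f(u,H_j(u))$. We study the problem
\begin{equation}\label{eqP}
\left\{
\begin{aligned}
&u_t=u_{xx}+F_\xi(u),\qquad \xi=\xi[\xi_0,u],\qquad (x,t)\in Q_T,\\
&u_x|_{x=0}=u_x|_{x=1}=0,\qquad u(0)=\phi.
\end{aligned}\right.
\end{equation}
A {\it solution in $Q_T$} is a function $u\in W_q^{2,1}(Q_T)\subset C^{1,0}(\oQ_T)$ that satisfies the equation almost everywhere, together with the boundary and initial conditions. Initial data are always taken to be consistent, so that $\xi(0)=\xi_0$. The following conditions are in force throughout.

\begin{condition}[continuity and dissipativity]\label{condF}
The functions $F_1,F_2$ are continuous, and $F_2(u)\le0\le F_1(-u)$ for all sufficiently large $u$.
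\end{condition}

\begin{condition}[transversality]\label{condT}
The function $\phi$ belongs to $\cW$ and is transverse with respect to the configuration $\xi_0$.
\end{condition}

\subsection{Main results}

\begin{theorem}[local existence]\label{tLocal}
There exists $T>0$ with the following properties.
\begin{enumerate}
\item Every solution of~\eqref{eqP} in $Q_T$ is transverse. If $\xi_0$ is a step configuration with jumps $\ob_1<\dots<\ob_M$, then every solution in $Q_T$ is also topology preserving, with $M$ jumps satisfying $b_i(0)=\ob_i$ and $b_i\in C^{(1+\gamma)/2}[0,T]\subset C^\gamma[0,T]$.
\item Problem~\eqref{eqP} has a solution in $Q_T$.
\end{enumerate}
\end{theorem}

\begin{definition}
An interval $[0,T_{max})$ is a {\it maximal interval of transverse existence} of $u$ if $u$ is a transverse solution in $Q_s$ for all $s<T_{max}$ and one of the following holds: $T_{max}=\infty$, or $u$ is a solution in $Q_{T_{max}}$ and $u(T_{max})$ is not transverse with respect to $\xi(T_{max})$.
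\end{definition}

\begin{theorem}[continuation]\label{tCont}
Every transverse solution in $Q_{t_0}$ extends to a maximal interval of transverse existence $[0,T_{max})$ with $T_{max}>t_0$.
\end{theorem}

\begin{theorem}[continuous dependence on initial data]\label{tDep}
Let $u$ be a transverse topology preserving solution in $Q_T$ with jumps $b_i(t)$, and suppose that it is the only such solution in $Q_s$ for every $s\le T$. Let $\phi_n\to\phi$ in $\cW$. Let $\xi_{0n}$ be step configurations of the same type as $\xi_0$, consistent with $\phi_n$, whose jumps converge to those of $\xi_0$.

Then, for all large $n$, the problem with data $\phi_n,\xi_{0n}$ has a transverse topology preserving solution in $Q_T$. Any sequence $u_n$ of such solutions, with jumps $b_{in}(t)$, satisfies
$$
\|u_n-u\|_{W_q^{2,1}(Q_T)}\to0,\qquad \|b_{in}-b_i\|_{C[0,T]}\to0,\quad i=1,\dots,M.
$$
\end{theorem}

\begin{remark}
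These statements contain Theorems~2.1--2.3 of~\cite{GST} (we use the numbering of the arXiv version). There, $f$ is locally Lipschitz, $H_j$ are locally H\"older, and $\xi_0$ is a step configuration. Both the dissipativity condition of~\cite{GST} and its generalization in Sec.~5 of that paper imply the sign conditions in Condition~\ref{condF}.

Two conventions differ slightly. First, we ignore the relays at $x=0,1$. They do not affect the equation, and whenever they matter for transversality, their states are forced by consistency. Second, the points called discontinuities of $v=H_\xi(u)$ in~\cite{GST} are the jumps of $\xi$. The function $v(\cdot,t)$ is continuous elsewhere, and it does jump at $b_i(t)$ unless $H_1(u)=H_2(u)$ there.
\end{remark}

\section{Auxiliary results}\label{secAux}

\subsection{Linear parabolic problem}

Consider the problem
\begin{equation}\label{eqLin}
u_t=u_{xx}+g\ \text{ in }Q_T,\qquad u_x|_{x=0}=u_x|_{x=1}=0,\qquad u(0)=\psi.
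\end{equation}
The only result on parabolic equations that we quote is the classical $L_q$-estimate, combined with the embedding and trace theorems. See~\cite[Chap.~IV, Sec.~9, and Chap.~II, Lemmas~3.3, 3.4]{LSU} and~\cite{DHP}.

\begin{theorem}\label{tLin}
Let $0<T\le T_0$, $\psi\in\cW$, and $g\in L_q(Q_T)$. Then~\eqref{eqLin} has a unique solution $u\in W_q^{2,1}(Q_T)$. It satisfies $u(t)\in\cW$ for all $t\in[0,T]$ and
$$
\|u\|_{W_q^{2,1}(Q_T)}+\langle u\rangle_T\le c\,(\|\psi\|_\cW+\|g\|_{L_q(Q_T)}),\qquad c=c(q,\gamma,T_0).
$$
\end{theorem}

The constant does not depend on $T$ because $g$ can be extended by zero to $Q_{T_0}$.

\subsection{A priori estimate and passage to the limit}

\begin{lemma}\label{lBound}
For any $R,T_0>0$, there are $U,\Lambda>0$ such that every solution of~\eqref{eqP} with $T\le T_0$, $\|\phi\|_\cW\le R$, and any initial configuration satisfies $|u|\le U$ and $\|u\|_{W_q^{2,1}(Q_T)}+\langle u\rangle_T\le\Lambda$.
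\end{lemma}

\begin{proof}
Take $U>\max(|\alpha|,|\beta|)$ so large that $\|\phi\|_C\le U$ and $F_2(r)\le0\le F_1(-r)$ for $r\ge U$. Where $u>U$, we have $\xi=2$ and hence $F_\xi(u)\le0$. Multiplying the equation by $(u-U)_+$ and integrating by parts, we obtain $\frac{d}{dt}\int_0^1(u-U)_+^2\,dx\le0$. Thus $u\le U$, and likewise $u\ge-U$. The source is therefore uniformly bounded, and Theorem~\ref{tLin} applies.
\end{proof}

\begin{lemma}\label{lLimit}
Let $u_n$ solve~\eqref{eqLin} with $\psi=\phi_n$ and $g=F_{\xi_n}(w_n)$, where $w_n\in C(\oQ_T)$ and $\xi_n:Q_T\to\{1,2\}$ is measurable. Suppose that $\phi_n\to\phi$ in $\cW$, that $u_n$ and $w_n$ converge uniformly to the same function $u$, and that $\xi_n\to\xi=\xi[\xi_0,u]$ in measure. Then $u$ solves~\eqref{eqP}, and $u_n\to u$ in $W_q^{2,1}(Q_T)$.
\end{lemma}

\begin{proof}
The sources are uniformly bounded and converge to $F_\xi(u)$ in measure, hence in $L_q$. By Theorem~\ref{tLin}, $u_n$ converges in $W_q^{2,1}(Q_T)$ to the solution of~\eqref{eqLin} with data $\phi$ and $F_\xi(u)$. This limit must be $u$.
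\end{proof}

\subsection{Hysteresis near transverse data}\label{ssRelay}

No differential equation is involved in this subsection. Fix any pair $\phi,\xi_0$ satisfying Condition~\ref{condT}, and let $K_j$ be the closure of $\{\xi_0=j\}$ in $[0,1]$. By consistency, $d_j(\phi)\ge0$ on $K_j$. By transversality, $d_j(\phi)$ and $\phi'$ have no common zero there. Since $K_j$ is compact, every sufficiently small $\kappa\in(0,(\beta-\alpha)/2)$ satisfies
$$
d_j(\phi)+|\phi'|\ge3\kappa\quad\text{on}\quad N_j=\{x\in[0,1]:\operatorname{dist}(x,K_j)\le\kappa\},\qquad j=1,2.
$$
We fix such a $\kappa$. Each component of $N_j$ is a closed interval of length at least $\min(\kappa,1)$, so there are finitely many of them.

A pair $(\eta,w)$, where $\eta$ is a configuration and $w\in C^{1,0}(\oQ_T)$, is called {\it admissible} if
$$
\{\eta=j\}\subset N_j\quad(j=1,2),\qquad \|w(t)-\phi\|_{C^1}\le\kappa\quad(0\le t\le T).
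$$
Consistency of $w(0)$ with $\eta$ is not required. For an admissible pair,
\begin{equation}\label{eqKey}
d_j(w)+|w_x|\ge2\kappa\quad\text{on }N_j\times[0,T].
\end{equation}
Moreover, each input $w(x,\cdot)$ oscillates by at most $2\kappa<\beta-\alpha$. Hence, by~\eqref{eqOneSwitch}, the function $\xi=\xi[\eta,w]$ is given at points with $\eta(x)=j$ by
\begin{equation}\label{eqD}
\xi(x,t)=j\quad\Longleftrightarrow\quad D_j(x,t):=\min_{s\in[0,t]}d_j(w(x,s))>0.
\end{equation}
The functions $D_j$ are defined and continuous on all of $\oQ_T$.

\begin{lemma}[descent]\label{lDescent}
Let $(\eta,w)$ be admissible, let $J$ be a component of $N_j$, and let $x\in J$ satisfy $D_j(x,t)\le\kappa$. Then
$$
D_j(y,t)\le D_j(x,t)-\kappa|y-x|
$$
either for all $y\in J$ with $y\le x$ or for all $y\in J$ with $y\ge x$.
\end{lemma}

\begin{proof}
Choose $s\le t$ such that the function $g=d_j(w(\cdot,s))$ satisfies $g(x)=D_j(x,t)$. By~\eqref{eqKey}, $|g'|\ge\kappa$ at all points of $J$ where $g\le\kappa$. Move from $x$ in the direction in which $g$ decreases. We meet no zero of $g'$ in $J$, since at the first one we would have $g\le g(x)\le\kappa$. So $g$ keeps decreasing, at a rate of at least $\kappa$. It remains to note that $D_j(\cdot,t)\le g$.
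\end{proof}

\begin{lemma}\label{lLip}
Let $(\eta,w)$ and $(\hat\eta,\hat w)$ be admissible, and let $\xi=\xi[\eta,w]$ and $\hat\xi=\xi[\hat\eta,\hat w]$.
\begin{enumerate}
\item The function $w$ is transverse on $[0,T]$.
\item Let $L=4m/\kappa$, where $m$ is the total number of components of $N_1$ and $N_2$. Then, for all $t\in[0,T]$,
\begin{equation}\label{eqLip}
|\{\xi(t)\ne\hat\xi(t)\}|\le|\{\eta\ne\hat\eta\}|+L\max_{s\in[0,t]}\|w(s)-\hat w(s)\|_C.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the definition of the relay, $w(t)$ is consistent with $\xi(t)$. Suppose that $d_j(w)=w_x=0$ at $(x,t)$, and let $k$ be the state other than $j$. By~\eqref{eqKey}, $x\notin N_j$, so $\eta=k$ near $x$. Since $d_k(w(x,t))=\beta-\alpha$, we have $D_k(x,t)\ge\beta-\alpha-2\kappa>0$. By~\eqref{eqD}, $\xi(t)=k$ near $x$, as required.

2. Denote the maximum in~\eqref{eqLip} by $\ep$. We may assume that $\ep\le\kappa$, since otherwise $L\ep>1$. Let $\eta(x)=\hat\eta(x)=j$ and $\xi(x,t)\ne\hat\xi(x,t)$. The minima in~\eqref{eqD} for $w$ and $\hat w$ differ by at most $\ep$, and exactly one of them is positive. Hence $x$ belongs to the compact set
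$$
S=\{y\in J:|D_j(y,t)|\le\ep\}
$$
for some component $J$ of $N_j$. By Lemma~\ref{lDescent}, each point of $S$ has a side on which $S$ extends no farther than $2\ep/\kappa$. In other words, it lies within $2\ep/\kappa$ of $\min S$ or of $\max S$. Thus $|S|\le4\ep/\kappa$, and we sum over the components.
\end{proof}

Lemma~\ref{lLip} is all that existence and continuation require. To follow the jumps, suppose now that $\xi_0$ is a step configuration, and let $p_0<\dots<p_M$ be the midpoints of its intervals. In this case we take $\kappa$ smaller than half the length of each interval and smaller than each of the positive numbers $d_{\xi_0(p_i)}(\phi(p_i))$.

We say that $\eta$ is {\it close to} $\xi_0$ if it is a step configuration of the same type whose jumps differ from the corresponding jumps of $\xi_0$ by at most $\kappa$. Then the $i$th jump of $\eta$ lies in $(p_{i-1},p_i)$. Also, $\{\eta=j\}\subset N_j$, because the jumps of $\xi_0$ belong to $K_1\cap K_2$.

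\begin{lemma}\label{lTop}
Let $(\eta,w)$ be admissible, with $\eta$ close to $\xi_0$. Then each $\xi(t)$ is a step configuration of the same type, with jumps $b_i(t)\in(p_{i-1},p_i)$, and
\begin{equation}\label{eqTime}
\sum_i|b_i(t)-b_i(s)|\le L\max_{r\in[s,t]}\|w(r)-w(s)\|_C,\qquad 0\le s\le t\le T.
\end{equation}
In particular, $w$ is topology preserving. For two such pairs,
\begin{equation}\label{eqJumps}
\sum_i|b_i(t)-\hat b_i(t)|=|\{\xi(t)\ne\hat\xi(t)\}|.
\end{equation}
\end{lemma}

\begin{proof}
1. Let $P$ be one of the intervals of $\eta$, let $\eta=j$ on $P$, and let $p_i\in P$. By the choice of $\kappa$, we have $D_j(p_i,T)>0$, so the relays near $p_i$ never switch.

Suppose that the relay at $x\in P$ has switched by time $t$, that is, $D_j(x,t)\le0$. Since $\overline P\subset N_j$, Lemma~\ref{lDescent} gives $D_j(\cdot,t)\le0$ on the closed segment between $x$ and an endpoint $e$ of $P$. This segment does not contain $p_i$. The point $e$ is not $0$ or $1$, because there $|w_x|\le\kappa$, and so $d_j(w)\ge\kappa$ by~\eqref{eqKey}. Thus an interval of $\eta$ can lose only segments adjacent to jumps of $\eta$.

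The input $w(e,\cdot)$ visits only one of the two half-lines. Therefore, the relay at $e$ has the same state at time $t$ as the lost segment, and the interval on the other side of $e$ loses no segment at $e$. Hence each jump is merely displaced, and the $i$th one stays in $(p_{i-1},p_i)$. This also proves~\eqref{eqJumps}.

2. Take $\hat\eta=\eta$ and the stopped input $\hat w(r)=w(\min(r,s))$. Then $\hat\xi(t)=\xi(s)$ for $t\ge s$, so~\eqref{eqTime} follows from~\eqref{eqJumps} and~\eqref{eqLip}.
\end{proof}

Of course, Lemmas~\ref{lDescent}--\ref{lTop} hold on any time interval $[s_0,s_1]$, with $\eta$ prescribed at $s_0$.

\section{Proof of the main results}\label{secProofs}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem~\ref{tLocal}]
Take $\kappa$ from Sec.~\ref{ssRelay}. Take $U$ from Lemma~\ref{lBound} with $R\ge\|\phi\|_\cW$ and $T_0=1$, increased so that $U\ge\|\phi\|_C+\kappa$. Let $B$ bound $|F_1|$ and $|F_2|$ on $[-U,U]$. Put $\Lambda_0=c\,(\|\phi\|_\cW+B)$, and choose $T\in(0,1]$ with $\Lambda_0T^{\gamma/2}\le\kappa$. By Theorem~\ref{tLin}, the solution of~\eqref{eqLin} in $Q_s$, $s\le T$, with $\psi=\phi$ and $|g|\le B$ satisfies
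\begin{equation}\label{eqTube}
\langle u\rangle_s\le\Lambda_0,\qquad \|u(t)-\phi\|_{C^1}\le\kappa\quad(0\le t\le s).
\end{equation}

1. Every solution $u$ of~\eqref{eqP} in $Q_T$ has $|F_\xi(u)|\le B$ by Lemma~\ref{lBound}. By~\eqref{eqTube}, the pair $(\xi_0,u)$ is admissible. The first assertion now follows from Lemmas~\ref{lLip} and~\ref{lTop}. The H\"older exponent $(1+\gamma)/2$ comes from~\eqref{eqTime} and the definition of $\langle u\rangle_T$.

2. For $h=T/n$, let $u_n$ solve~\eqref{eqLin} with $\psi=\phi$ and the delayed source
$$
g=F_{\xi_n}(w_n),\qquad w_n(t)=u_n(\max(t-h,0)),\qquad \xi_n=\xi[\xi_0,w_n].
$$
This defines $u_n$ step by step, starting from $u_n(0)=\phi$. Indeed, suppose that $u_n$ is known on $[0,kh]$, $0\le k<n$, and that $\|u_n(t)-\phi\|_{C^1}\le\kappa$ there. Then $w_n$ is known on $[0,(k+1)h]$, the pair $(\xi_0,w_n)$ is admissible, and $|g|\le B$. The linear problem thus extends $u_n$ to $[0,(k+1)h]$, and~\eqref{eqTube} holds on this interval.

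Since $\langle u_n\rangle_T\le\Lambda_0$, a subsequence converges in $C^{1,0}(\oQ_T)$ to some $u$, and the pair $(\xi_0,u)$ is admissible. Also $w_n\to u$, because $\|w_n(t)-u_n(t)\|_{C^1}\le\Lambda_0h^{\gamma/2}$. By~\eqref{eqLip}, $\xi_n\to\xi[\xi_0,u]$ in measure. By Lemma~\ref{lLimit}, $u$ is a solution.
\end{proof}

\subsection{Continuation of solutions}

\begin{proof}[Proof of Theorem~\ref{tCont}]
If $u$ is a transverse solution in $Q_s$, then the pair $u(s),\xi(s)$ satisfies Condition~\ref{condT}. Theorem~\ref{tLocal}, which allows any measurable configuration, provides a transverse solution starting from this pair. The two solutions have the same trace at $t=s$, so together they form a transverse solution on a longer interval.

Consider all extensions of the given solution to intervals $[0,T')$, $t_0<T'\le\infty$, that are transverse solutions in $Q_s$ for every $s<T'$. By Zorn's lemma, there is a maximal one, defined on some $[0,T_{max})$. If $T_{max}<\infty$, Lemma~\ref{lBound} bounds $\|u\|_{W_q^{2,1}(Q_s)}$ uniformly for $s<T_{max}$. Hence $u$ is a solution in $Q_{T_{max}}$. It is not transverse at $T_{max}$, since otherwise it could be extended further.
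\end{proof}

\subsection{Continuous dependence of solutions on initial data}

\begin{proof}[Proof of Theorem~\ref{tDep}]
1. For large $n$, the configuration $\xi_{0n}$ and the time-independent input $\phi_n$ form an admissible pair. By Lemma~\ref{lLip}, $\phi_n$ is transverse with respect to $\xi_{0n}$. By Theorems~\ref{tLocal} and~\ref{tCont}, these data have a solution with a maximal interval of transverse existence $[0,T_n)$, and any transverse solution in $Q_T$ extends to such a solution. It therefore suffices to consider an arbitrary sequence $u_n$ of these solutions. Put $\xi_n=\xi[\xi_{0n},u_n]$. By Lemma~\ref{lBound}, one constant $\Lambda$ bounds $\langle u\rangle_T$ and all $\langle u_n\rangle_{\min(T,T_n)}$.

Call $s\in[0,T]$ {\it good} if the following hold:
\begin{itemize}
\item for all large $n$, we have $T_n>s$ and $u_n$ is topology preserving on $[0,s]$;
\item $u_n\to u$ in $C^{1,0}(\oQ_s)$ and $b_{in}\to b_i$ in $C[0,s]$.
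\end{itemize}
The moment $0$ is good, and so is every moment preceding a good one. Let $\tau$ be the supremum of the good moments.

2. We apply Sec.~\ref{ssRelay} to the transverse pair $u(\tau),\xi(\tau)$, which gives $\kappa$ and $L$. Put $s_0=\max(\tau-\theta,0)$ and $s_1=\min(\tau+\theta,T)$, where $\theta>0$ is so small that
$$
2\Lambda(2\theta)^{\gamma/2}<\kappa,\qquad |b_i(s_0)-b_i(\tau)|<\kappa\quad(i=1,\dots,M).
$$
The moment $s_0$ is good. Hence, in view of Remark~\ref{rType}, both $\xi(s_0)$ and, for large $n$, $\xi_n(s_0)$ are close to $\xi(\tau)$. For large $n$ and $s_0\le t\le\min(s_1,T_n)$, we also have
$$
\|u_n(t)-u(\tau)\|_{C^1}\le\|u_n(s_0)-u(s_0)\|_{C^1}+2\Lambda(2\theta)^{\gamma/2}\le\kappa.
$$
Thus $(\xi_n(s_0),u_n)$ is admissible on this closed interval. By Lemmas~\ref{lLip} and~\ref{lTop}, $u_n$ is transverse and topology preserving there. Since transversality fails at $T_n$ whenever $T_n$ is finite, it follows that $T_n>s_1$.

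3. Any subsequence of $u_n$ has a further subsequence converging in $C^{1,0}(\oQ_{s_1})$ to some $\hat u$. We have $\hat u=u$ on $[0,s_0]$, and $(\xi(s_0),\hat u)$ is admissible on $[s_0,s_1]$. By the same two lemmas, $\hat u$ with the initial configuration $\xi_0$ is transverse and topology preserving on $[0,s_1]$. By~\eqref{eqLip} and~\eqref{eqJumps}, its jumps $\hat b_i$ satisfy
$$
\max_{t\in[s_0,s_1]}\sum_i|b_{in}(t)-\hat b_i(t)|\le\sum_i|b_{in}(s_0)-b_i(s_0)|+L\|u_n-\hat u\|_{C(\oQ_{s_1})}\to0.
$$
Hence $\xi_n\to\xi[\xi_0,\hat u]$ in measure on $Q_{s_1}$. By Lemma~\ref{lLimit} with $w_n=u_n$, the function $\hat u$ is a solution, and the subsequence converges in $W_q^{2,1}(Q_{s_1})$. The uniqueness hypothesis gives $\hat u=u$.

Consequently, the whole sequence converges to $u$ in $W_q^{2,1}(Q_{s_1})$, and $s_1$ is good. Then $s_1\le\tau$, which is possible only if $s_1=T$.
\end{proof}

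\section{Some generalizations}\label{secGeneral}

Since~\eqref{eqLip} does not involve jumps, it also gives convergence when the topology changes.

\begin{theorem}\label{tGen}
Let $u$ be a transverse solution in $Q_T$ that is the only transverse solution in $Q_s$ for every $s\le T$. Suppose that $t\mapsto\xi(t)$ is continuous in $L_1(0,1)$. Let $u_n$ be arbitrary solutions in $Q_T$ with data $\phi_n\to\phi$ in $\cW$ and $\xi_{0n}\to\xi_0$ in $L_1(0,1)$, and put $\xi_n=\xi[\xi_{0n},u_n]$. Then
$$
\|u_n-u\|_{W_q^{2,1}(Q_T)}\to0,\qquad \sup_{t\in[0,T]}|\{\xi_n(t)\ne\xi(t)\}|\to0.
$$
\end{theorem}

\begin{proof}
1. By Lemma~\ref{lBound}, it suffices to treat a subsequence converging in $C^{1,0}(\oQ_T)$ to some $\hat u$. Put $\hat\xi=\xi[\xi_0,\hat u]$ and $\rho_n(t)=|\{\xi_n(t)\ne\hat\xi(t)\}|$. Call $s$ good if $\hat u=u$ and $\rho_n\to0$ uniformly on $[0,s]$. The moment $0$ is good. Let $\tau$ be the supremum of the good moments, so that $\hat u=u$ on $[0,\tau]$.

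Take $\kappa$ and $L$ for the pair $u(\tau),\xi(\tau)$. Choose $\theta>0$ such that $\hat u(t)$ and, for large $n$, $u_n(t)$ are within $\kappa$ of $u(\tau)$ in $C^1$ whenever $|t-\tau|\le\theta$. Put $s_1=\min(\tau+\theta,T)$.

2. Let $s_0\in[\tau-\theta,\tau]$ be good, and let $\delta=|\{\xi(s_0)\ne\xi(\tau)\}|$. Restart the relays driven by $\hat u$ and by $u_n$ at time $s_0$ from the configuration $\xi(\tau)$. Relays at different points are independent, so this changes $\hat\xi(t)$ and $\xi_n(t)$ only on sets of measure at most $\delta$ and $\delta+\rho_n(s_0)$, respectively. The restarted pairs are admissible, and~\eqref{eqLip} gives
$$
\rho_n(t)\le2\delta+\rho_n(s_0)+L\|u_n-\hat u\|_{C(\oQ_T)},\qquad t\in[s_0,s_1].
$$
Thus $\limsup_n\sup_{[0,s_1]}\rho_n\le2\delta$. Taking $s_0$ near $\tau$ makes $\delta$ arbitrarily small, so $\rho_n\to0$ uniformly on $[0,s_1]$.

By Lemma~\ref{lLimit}, $\hat u$ is a solution in $Q_{s_1}$, and $u_n\to\hat u$ in $W_q^{2,1}(Q_{s_1})$. By Lemma~\ref{lLip} on $[\tau,s_1]$, this solution is transverse, so it equals $u$. Hence $s_1$ is good, which forces $s_1=T$.
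\end{proof}

\begin{remark}
Corollary~2.1 of~\cite{GST} concerns continuous jumps that merge or reach the boundary, in which case $\xi(t)$ is continuous in $L_1$. It is proved there for one jump. Then $|\{\xi_n(t)\ne\xi(t)\}|=|b_n(t)-b(t)|$, so Theorem~\ref{tGen} contains that result. For several jumps, Theorem~\ref{tGen} gives convergence of the solutions and of the configurations. We make no claim about individually labelled jumps after a merger.
\end{remark}

\end{document}
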